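# Consistency around the cube without the tetrahedron property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all 3D-consistent systems of six multi-affine quad-equations that lack the tetrahedron property, with no symmetry or non-degeneracy assumption. Each comes from a pencil of point transformations, or from two potentials of one quadrirational map, or is one of two exceptional systems. As a consequence, a family of equations that is consistent with its own copies and lacks the tetrahedron property is linear, monomial, or Hietarinta's equation. In particular, it is linearizable.

## 1. Introduction

A *quad-equation* is an irreducible complex polynomial of degree exactly one in each of four variables. Put variables $x,x_i,x_{ij},x_{123}$ on the vertices of a cube and a quad-equation on each face. The system is *consistent* if, for generic $x,x_1,x_2,x_3$, the three ways of computing $x_{123}$ agree. It has the *tetrahedron property* if $x_{123}$ does not depend on $x$. Two systems are *equivalent* if they differ by a symmetry of the cube and independent Möbius changes of the eight variables.

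### Previous results

Adler, Bobenko and Suris [1] classified the consistent families of equations that have square symmetry and the tetrahedron property. In [3] they allowed six different equations, assuming that all edge biquadratics are non-degenerate. They showed that this forces the tetrahedron property. Boll [6] classified all consistent six-tuples with the tetrahedron property.

Without that property, the known results concern examples and special classes.

- Hietarinta [7] found equation (4) below, which was linearized by Ramani, Joshi, Grammaticos and Tamizhmani [13].
- His search under square symmetry [8] produced three further equations, all linearizable.
- Atkinson [4] classified the linear systems with equal equations on opposite faces.
- Hietarinta [9] did the same, by computer search, for homogeneous quadratic equations.

We treat the general case.

### Three constructions

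A *frame* is a choice of a bottom face $A$, with vertices $p_i$ ($i\in\mathbb Z/4$) in cyclic order. The top face $B$ has vertices $q_i$, and the edges $p_iq_i$ are called *vertical*. The side face $S_i$ has vertices $p_i,p_{i+1},q_{i+1},q_i$.

A *pencil* is a nonconstant family of Möbius transformations given by matrices $L(t)=L_0+tL_1$ with $\det L(t)\not\equiv0$. The relation $w=L(t)v$ is equivalent to $t=\varphi(v,w)$, where $\varphi$ is a ratio of multi-affine polynomials that depends on both variables.

**Type I (point transformations).** Let $A,B$ be quad-equations. Let $M_1,\dots,M_4$ be pencils such that $q_i=M_i(t)p_i$ maps $A=0$ onto $B=0$ for generic $t$. The side equations are obtained by eliminating $t$ between adjacent vertical edges.

**Type II (two potentials).** A *quadrirational map* [2] amounts to a field $E$ of transcendence degree two with elements $t_1,\dots,t_4$ such that $E=\mathbb C(t_i,t_{i+1})$ for all $i$. A *potential* is a quadruple of pencils with
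$$L_4(t_4)L_3(t_3)L_2(t_2)L_1(t_1)=1\quad\text{in }PGL_2(E).$$
Given two potentials $L,L'$ and indeterminates $p_1,q_1$ over $E$, put $p_{i+1}=L_i(t_i)p_i$ and $q_{i+1}=L_i'(t_i)q_i$. The six equations are the resulting relations on the faces.

**Type III (exceptional).** Let $\gamma_1,\gamma_2,\gamma_3$ be constants, not all equal. With the convention $x_{ji}=1/x_{ij}$, and for cyclic $(i,j,k)$, the equations are
$$x_{ij}=\frac{(x_j-x)(x_i-\gamma_j)}{(x_i-x)(x_j-\gamma_i)},\tag{1}$$
$$\frac{(x_i-\gamma_j)x_{ji}-(x_i-\gamma_i)}{(x_i-\gamma_k)x_{ki}-(x_i-\gamma_i)}=\chi_i,\tag{2}$$
where $(\chi_1,\chi_2,\chi_3)=\bigl(x_{123},\,1-1/x_{123},\,1/(1-x_{123})\bigr)$. They give
$$x_{123}=\frac{(x_1-x_2)(x_3-x)}{(x_1-x_3)(x_2-x)}.\tag{3}$$

Examples of type I appear in [3, 9]. The passage between Yang–Baxter maps and their potentials was developed in [12, 10, 5]. I have not found type III in the literature.

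### New results

**Theorem 1.** *Every consistent system without the tetrahedron property is equivalent to one of type I, II or III. Conversely, all systems of these types are consistent. Type III consists of exactly two equivalence classes. They lack the tetrahedron property and are not of type I or II.*

Together with [6], this accounts for all consistent six-tuples. Types I and II are given as constructions, not as lists of normal forms, and some of their members have the tetrahedron property. Proposition 13 gives the explicit form of the potentials.

For the second theorem, let $Q(x,x_1,x_2,x_{12};\alpha_1,\alpha_2)$ depend meromorphically on two points of a connected complex manifold, and be a quad-equation for generic parameters. Assume that $Q(x,x_2,x_1,x_{12};\alpha_2,\alpha_1)$ defines the same equation. Put $Q(\,\cdot\,;\alpha_i,\alpha_j)$ on the face $(x,x_i,x_j,x_{ij})$ and on its translate. No reflection symmetry is assumed.

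**Theorem 2.** *Suppose that, for generic $\alpha_1,\alpha_2,\alpha_3$, this system is consistent and lacks the tetrahedron property. Then, after one parameter-independent Möbius transformation applied to all variables, $Q=0$ is one of the following:*

1. *a linear equation, possibly inhomogeneous;*
2. *a monomial equation $x^{\pm1}x_1^{\pm1}x_2^{\pm1}x_{12}^{\pm1}=c(\alpha_1,\alpha_2)$;*
3. *Hietarinta's equation, with $e_i=e(\alpha_i)$ and $o_i=o(\alpha_i)$:*
$$\frac{x_1-o_1}{x-e_1}\cdot\frac{x_{12}-o_2}{x_1-e_2}\cdot\frac{x_2-e_1}{x_{12}-o_1}\cdot\frac{x-e_2}{x_2-o_2}=1.\tag{4}$$

Case 2 is linearized by logarithms and case 3 by [13]. So the tetrahedron assumption in [1] excludes only linearizable families.

**Corollary 3.** *If one face of a consistent system has a finite symmetry group in $PGL_2(\mathbb C)^4$, then the system has the tetrahedron property.*

### Method

Our method resembles the *singularity invariance* of Papageorgiou, Suris, Tongas and Veselov [11]. They decide the Yang–Baxter property of a quadrirational map by comparing its singular set with that of its inverse.

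We attach a singular set to each oriented edge of the cube, using the elimination polynomials of [3], and compare it with the singular set of the reversed edge. Identity (9) shows how the discrepancy controls the system. Invariance on all edges forces type I or II. Failure on all three edges leaving a vertex gives type III.

## 2. Preliminaries

Fix a consistent system. We identify the vertices with the corresponding elements of $\mathbb K=\mathbb C(x,x_1,x_2,x_3)$. A quad-equation can be solved for each of its variables. Moving along edges, we see that every vertex together with its three neighbours freely generates $\mathbb K$. Consequently:

- any three vertices of a face $F$ freely generate the same subfield $\mathbb K_F$;
- $\mathbb K=\mathbb K_F(w)$ for every vertex $w\notin F$;
- $\mathbb K_F\cap\mathbb K_G=\mathbb C(v,w)$ if $F$ and $G$ share the edge $vw$.

For $v\in F$, the derivative $\partial_vF$ is nonzero in $\mathbb K$. If $F$ has vertices $v',v,w,w'$ in cyclic order, its *biquadratic* on $vw$ is
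$$F^{vw}=\partial_{v'}F\,\partial_{w'}F-F\,\partial_{v'}\partial_{w'}F\in\mathbb C[v,w].$$
Up to sign, this is the determinant of $F$ as a bilinear form in $v',w'$. In $\mathbb K$ it equals $\partial_{v'}F\,\partial_{w'}F$, so it is nonzero.

We say that $F$ *splits along* the direction of $vw$ if
$$F=g_1(v,w)h_1(v',w')+g_2(v,w)h_2(v',w').$$
The equation then reads $\varphi(v,w)=\psi(v',w')$, where $\varphi$ and $\psi$ correspond to pencils.

**Lemma 4.** *The following are equivalent:*

*(a) $F$ splits along $vw$;*

*(b) $\mathbb C(v,w)\cap\mathbb C(v',w')\ne\mathbb C$ in $\mathbb K_F$;*

*(c) $\partial_vF/\partial_wF\in\mathbb C(v,w)$.*

*Proof.* Clearly (a) implies (b). If $t$ is a nonconstant element of the intersection, the two expressions for $dt$ give a linear relation among $dv,dw,dv',dw'$. It must be proportional to $dF=0$, which gives (c).

Assume (c). The generic curves $F(\cdot,\cdot;v',w')=0$ are irreducible and solve one fixed differential equation $dw/dv=h(v,w)$. So only one of them passes through a generic point of the plane. For fixed generic $v'$ and varying $w'$, they form a linear pencil of curves covering the plane. Hence all of them lie in this pencil, which is (a). ∎

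**Proof of the converse statements in Theorem 1.** In types I and II, the eight variables generate a field of transcendence degree four. Any three variables of a face generate the same subfield, of transcendence degree three. So the relation on each face is a quad-equation, and the system is consistent.

In type III, put $\tau_i=1/(x_i-x)$. Equation (1) gives
$$(x_i-\gamma_j)x_{ji}-(x_i-\gamma_i)=(x-\gamma_i)(x_i-x)(\tau_j-\tau_i).$$
Thus (2) reads $\chi_i=(\tau_j-\tau_i)/(\tau_k-\tau_i)$, which is (3) for each $i$. The equations (1) are irreducible. So are the equations (2), because the $\gamma_i$ are not all equal. Hence the system is consistent, and by (3) it lacks the tetrahedron property.

After clearing denominators in (1), the coefficients of $x_jx_{ij}$, $x_j$ and $1$ are, up to sign,
$$x_i-x,\qquad x_i-\gamma_j,\qquad x(x_i-\gamma_j).$$
They are linearly independent, so no face through $x$ splits. In types I and II all four side faces split, so those types are excluded.

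A common Möbius change of $x,x_i,\gamma_i$ only rescales the $x_{ij}$. This leaves two cases: the $\gamma_i$ are distinct, or exactly two coincide. The same coefficient test shows that some face (2) splits exactly in the second case. So the two cases are inequivalent. ∎

## 3. Six points on a line

The following is an instance of Gale duality.

**Lemma 5.** *One can attach a point of $\mathbb K$ and a scalar in $\mathbb K^*$ to each face, with distinct points on adjacent faces, so that the following holds in every frame. If $A,B,S_i$ have points $a,b,u_i$ and scalars $\sigma_A,\sigma_B,\sigma_i$, then for some $\lambda_i,\mu_i\in\mathbb K^*$,*
$$\begin{aligned}
\Bigl(\frac{\partial_{p_i}A}{\sigma_A},\frac{\partial_{p_i}S_{i-1}}{\sigma_{i-1}},\frac{\partial_{p_i}S_i}{\sigma_i}\Bigr)&=\lambda_i\,(u_{i-1}-u_i,\ u_i-a,\ a-u_{i-1}),\\
\Bigl(\frac{\partial_{q_i}B}{\sigma_B},\frac{\partial_{q_i}S_{i-1}}{\sigma_{i-1}},\frac{\partial_{q_i}S_i}{\sigma_i}\Bigr)&=\mu_i\,(u_{i-1}-u_i,\ u_i-b,\ b-u_{i-1}).
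\end{aligned}\tag{5}$$

*Proof.* The eight differentials $dv$ span a four-dimensional space. So the $6\times8$ matrix $(\partial_vF)$ has rank at most four. Two independent relations among its rows give vectors $\zeta_F$ spanning $\mathbb K^2$ such that $\sum_{F\ni v}(\partial_vF)\zeta_F=0$ at every vertex $v$.

If the vectors of two adjacent faces lay on one line, these three-term relations would put all six vectors on that line. So adjacent vectors are independent. In a generic basis, write $\zeta_F=\sigma_F^{-1}(1,z_F)$, and take $z_F$ as the point of $F$. Solving the relation at each vertex gives (5). ∎

**Lemma 6.** *If $a=b$, the system is of type I.*

*Proof.* By (5),
$$\partial_{p_i}S_i/\partial_{q_i}S_i=\lambda_i/\mu_i=\partial_{p_i}S_{i-1}/\partial_{q_i}S_{i-1}.$$
This element lies in $\mathbb K_{S_i}\cap\mathbb K_{S_{i-1}}=\mathbb C(p_i,q_i)$. By Lemma 4 and its proof, all side faces split vertically, and the two faces through $p_iq_i$ define the same pencil of curves on that edge.

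The parameters of the four pencils are therefore Möbius functions of one element $t$, so $q_i=M_i(t)p_i$. Since $\mathbb K=\mathbb K_A(t)$, the element $t$ is transcendental over $\mathbb K_A$. This is type I. ∎

**Until the end of Section 6, assume that the system lacks the tetrahedron property and is not of type I in any frame.** The six points are then distinct. Put
$$r_i=\frac{u_i-b}{u_i-a},\qquad \delta_i=r_i-r_{i-1}=\frac{(b-a)(u_i-u_{i-1})}{(u_i-a)(u_{i-1}-a)}.$$
The $r_i$ are distinct and nonzero. Substituting (5) gives
$$\kappa_i:=\frac{\partial_{p_i}S_i}{\partial_{p_{i+1}}S_i}\cdot\frac{\partial_{p_{i+1}}A}{\partial_{p_i}A}=-\frac{\delta_{i+1}}{\delta_i},$$
$$W_i:=\frac{\partial_{p_{i+1}}S_i}{\partial_{q_i}S_i}\cdot\frac{\partial_{q_i}S_{i-1}}{\partial_{p_{i-1}}S_{i-1}}\cdot\frac{\partial_{p_{i-1}}A}{\partial_{p_{i+1}}A}=\frac{r_i\,\delta_{i-1}}{r_{i-1}\,\delta_{i+1}}.$$
In terms of biquadratics,
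$$W_i=\frac{S_i^{p_iq_i}}{S_{i-1}^{p_iq_i}}\cdot\frac{S_{i-1}^{p_{i-1}p_i}}{A^{p_{i-1}p_i}}\cdot\frac{A^{p_ip_{i+1}}}{S_i^{p_ip_{i+1}}},\tag{6}$$
and the last two factors lie in $\mathbb K_A$.

At fixed $p_i$, the Jacobian of $(q_{i+1},q_{i-1},p_{i+2})$ with respect to $(p_{i+1},q_i,p_{i-1})$ is a nonzero multiple of $1+W_i$. So $W_i=-1$ exactly when the tetrahedron $\{p_i,p_{i+2},q_{i-1},q_{i+1}\}$ is algebraically dependent (compare [1]). Now
$$1+W_i=\frac{r_{i-1}r_{i+1}-r_ir_{i+2}}{r_{i-1}\delta_{i+1}},$$
and the numerator is the same for all $i$, up to sign. By our assumption, both inscribed tetrahedra are therefore algebraically independent, and all $W_i\neq-1$. The same formulas give
$$\kappa_1=\frac{W_3(1+W_4)}{1+W_3}.\tag{7}$$

By Lemma 4, $S_i$ splits *horizontally*, that is, along $p_ip_{i+1}$, exactly when $\kappa_i\in\mathbb K_A$.

**Lemma 7.** *If two side faces split horizontally, the system is of type II.*

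*Proof.* We have $\sum\delta_i=0$. If $\kappa_1,\kappa_2\in\mathbb K_A$, it follows that all ratios $\delta_i/\delta_j$ lie in $\mathbb K_A$. If $\kappa_1,\kappa_3\in\mathbb K_A$, the same follows from
$$\delta_1+\delta_2=-(\delta_3+\delta_4)=r_2-r_4\neq0.$$
So all four side faces split horizontally, say $t_i=\varphi_i(p_i,p_{i+1})=\psi_i(q_i,q_{i+1})$.

The field $E=\mathbb C(t_1,\dots,t_4)$ lies in $\mathbb K_A\cap\mathbb K_B$. Its transcendence degree is at most two, since otherwise $\mathbb K_B$ would be algebraic over $\mathbb K_A$. But $\mathbb K_A=\mathbb C(t_{i-1},t_i,p_i)$ is purely transcendental over $\mathbb C(t_{i-1},t_i)$. Hence $E=\mathbb C(t_{i-1},t_i)$ for all $i$.

The product of the four bottom pencils fixes $p_1$, which is transcendental over $E$. So this product is the identity. The same holds on the top face. ∎

## 4. Singularity invariance

For a vertex $v$, let $K_v$ be the irreducible polynomial relating $v$, its three neighbours and its antipode. By Section 2, $K_v$ has degree one in each of the last four variables. These four form a tetrahedron, so they are independent and $\deg_vK_v\geq1$.

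Given an oriented edge $(v,w)$, choose a frame with $v=p_1$ and $w=q_1$. Solve $S_1=0$ for $q_2$ and $S_4=0$ for $q_4$, and substitute in
$$R=\partial_{q_2}S_1\cdot\partial_{q_4}S_4\cdot B.$$
The result is a nonzero polynomial in $p_1,p_2,p_4,q_1,q_3$ that vanishes in $\mathbb K$. It has degree at most one in each of $p_2,p_4,q_3$, and at most two in $p_1$. Thus, as in [3],
$$R=f_{vw}K_v,\qquad f_{vw}\in\mathbb C[v,w],\qquad\deg_vf_{vw}\le1.$$
The curve $f_{vw}=0$ is the *singular set* of the oriented edge. On it, this elimination fails to determine the antipode of $v$.

Differentiating in $q_3$ gives, in $\mathbb K$,
$$f_{p_1q_1}=C_{p_1}\frac{\partial_{q_3}B}{\partial_{p_3}A},\qquad C_{p_1}=\frac{\partial_{p_3}A\;\partial_{q_2}S_1\;\partial_{q_4}S_4}{\partial_{q_3}K_{p_1}}.\tag{8}$$
The factor $C_{p_1}$ is the same for all three edges leaving $p_1$.

Call an irreducible polynomial in two variables, or its curve, *slanted* if it depends on both variables.

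**Lemma 8.** *A slanted factor $\Gamma$ of $f_{vw}$ is simple and divides both biquadratics on $vw$.*

*Proof.* It is simple because $\deg_vf_{vw}\le1$. For the rest we follow [3]. Take a generic point $(p_1,q_1)$ of $\Gamma=0$ and generic $p_2,p_4$. Then $S_1$ and $S_4$ determine $q_2,q_4\in\mathbb P^1$.

Since $R=0$, the form $B$ vanishes identically in $q_3$. So $B^{q_1q_2}=0$, in the homogeneous sense. As $q_1$ is generic, this leaves finitely many values for $q_2$. Hence $q_2$ is independent of $p_2$, which means that $S_1^{p_1q_1}=0$. The same argument applies to $S_4$. ∎

Put $\theta_{vw}=f_{vw}/f_{wv}$.

**Lemma 9.** *Let $v',v,w,w'$ be the vertices of a face in cyclic order. Let $G$ and $H$ be the other faces through $vv'$ and $ww'$. Then*
$$\frac{G^{vv'}}{f_{vv'}}=\theta_{wv}\,\frac{H^{ww'}}{f_{ww'}},\tag{9}$$
$$\theta_{wv}\,\theta_{vv'}\,\theta_{v'w'}\,\theta_{w'w}=1.\tag{10}$$

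*Proof.* Take $(v',v,w,w')=(q_1,p_1,p_2,q_2)$, so that $G=S_4$ and $H=S_2$. Formula (8), applied to the edge $p_1p_2$, gives $f_{p_1p_2}=C_{p_1}\partial_{q_3}S_2/\partial_{q_4}S_4$. Also $S_4^{p_1q_1}=\partial_{p_4}S_4\,\partial_{q_4}S_4$. By (5),
$$S_4^{p_1q_1}\frac{f_{p_1p_2}}{f_{p_1q_1}}=\partial_{p_4}S_4\;\partial_{q_3}S_2\;\frac{\partial_{p_3}A}{\partial_{q_3}B}=\frac{\sigma_2\sigma_4\sigma_A}{\sigma_B}\lambda_3\lambda_4(a-u_3)(u_3-b).$$
In the same way,
$$S_2^{p_2q_2}\frac{f_{p_2p_1}}{f_{p_2q_2}}=\partial_{p_3}S_2\;\partial_{q_4}S_4\;\frac{\partial_{p_4}A}{\partial_{q_4}B}=\frac{\sigma_2\sigma_4\sigma_A}{\sigma_B}\lambda_3\lambda_4(u_3-a)(b-u_3).$$
These are equal, which proves (9). Dividing (9) by its counterpart for the edge $v'w'$ gives (10). ∎

Draw an *arrow* $v\to w$ if some slanted polynomial divides $f_{wv}$ but not $f_{vw}$. Call an edge *invariant* if it carries no arrow in either direction. On an invariant edge, $\theta_{vw}$ is a function of $v$ times a function of $w$.

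**Lemma 10.** *Suppose that the four bottom edges are invariant. If three side faces do not split vertically, then the fourth splits horizontally.*

*Proof.* Apply (9) to the edge $p_ip_{i+1}$ of $S_i$. For some nonzero rational functions $g,h$,
$$g(p_i)\,\frac{S_{i-1}^{p_iq_i}}{f_{p_iq_i}}=h(p_{i+1})\,\frac{S_{i+1}^{p_{i+1}q_{i+1}}}{f_{p_{i+1}q_{i+1}}}.$$
If $S_i$ does not split vertically, both sides are constant by Lemma 4.

Suppose this holds for $i=2,3,4$. Then $S_j^{p_jq_j}/S_{j-1}^{p_jq_j}\in\mathbb C(p_j)$ for $j=3,4$. By (6), $W_3,W_4\in\mathbb K_A$. By (7), $\kappa_1\in\mathbb K_A$. ∎

**Lemma 11.** *Let $v\to w$ be an arrow with slanted polynomial $\Gamma$. Let $F$ be a face with vertices $v',v,w,w'$ in cyclic order.*

*(a) There is a constant $\eta\in\mathbb P^1$ such that $\Gamma$ divides $F|_{w'=\eta}$. In particular, $\Gamma=0$ is the graph of a Möbius transformation.*

*(b) Either $F$ splits along $vw$, or $v\to v'$.*

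*Proof.* By Lemma 8, over the function field of $\Gamma=0$, the form $F$ is a product of nonzero linear forms in $v'$ and in $w'$. Let $\xi$ and $\eta$ be their respective roots.

Suppose that $\eta$ is nonconstant. Evaluate (9) at the generic point of the surface $\{\Gamma=0,\ w'=\eta\}\subset\{F=0\}$. There $v$ and $v'$ are independent, so the left side is finite and nonzero. The pair $(w,w')$ traces a slanted curve, along which $H^{ww'}/f_{ww'}$ is regular by Lemma 8. But $\theta_{wv}$ vanishes, a contradiction.

So $\eta$ is constant, and $\Gamma$ divides the nonzero multi-affine polynomial $F|_{w'=\eta}$. This proves (a).

If $\xi$ is also constant, normalize $\xi=\eta=0$. The coefficients of $1,v',w'$ in $F$ are then constant multiples of $\Gamma$. So
$$F=\Gamma(v,w)h(v',w')+g(v,w)v'w',$$
and $F$ splits along $vw$.

If $\xi$ is nonconstant, use (10) at the generic point of $\{\Gamma=0,\ v'=\xi\}$. There $\theta_{v'w'}$ and $\theta_{w'w}$ are finite and nonzero, while $\theta_{wv}$ vanishes. So $\theta_{vv'}$ has a pole along the slanted curve traced by $(v,v')$. This means $v\to v'$. ∎

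## 5. Three arrows from one vertex

**Lemma 12.** *If three arrows leave one vertex, the system is equivalent to one of type III.*

*Proof.* Call the vertex $x$. By Lemma 11(a), we may normalize the three slanted curves to $x_i=x$.

On the face $(x,x_i,x_j,x_{ij})$, the equation becomes divisible by $x_i-x$ at one value of $x_{ij}$, and by $x_j-x$ at another. The two values differ because the equation has degree one in $x$. Send them to $\infty$ and $0$. After a generic common Möbius change of $x,x_1,x_2,x_3$ and a rescaling of $x_{ij}$, we obtain
$$x_{ij}=\frac{(x_j-x)(x_i-\gamma_{ij})}{(x_i-x)(x_j-\gamma_{ji})}\tag{11}$$
with six finite constants $\gamma_{ij}$.

Call an index $k$ *flat* if $\gamma_{ki}=\gamma_{kj}$, where $\{i,j,k\}=\{1,2,3\}$. We have
$$x_{12}x_{23}x_{31}=\prod_{k\in\mathbb Z/3}\frac{x_k-\gamma_{k,k+1}}{x_k-\gamma_{k,k-1}}.$$
If $1$ and $2$ were both flat, then $x_{12}\in\mathbb C(x_3,x_{13},x_{23})$, contrary to Section 2. So at most one index is flat.

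Let $D_i$ be the derivation of $\mathbb K$ that kills $x_i,x_{ij},x_{ik},x_{123}$ and satisfies $D_ix=1$. From (11),
$$D_ix_j=\frac{(x_j-x_i)(x_j-\gamma_{ji})}{(x-x_i)(x-\gamma_{ji})},\qquad D_1\log\frac{x_1-x_2}{x-x_2}=-\frac1{x-\gamma_{21}}.$$
In the coordinates $x_{123},x_{12},x_{13},x_{23}$, the derivation $D_i$ is a nonzero multiple of $\partial/\partial x_{jk}$. So $[D_1,D_2]$ is a combination of $D_1$ and $D_2$. It kills $x$, and hence
$$[D_1,D_2]=m\,(D_1-D_2)$$
for some $m\in\mathbb K$. Applying this to $x_1$ gives
$$m=-D_1\log(D_2x_1)=\frac1{x-\gamma_{12}}+\frac1{x-\gamma_{21}}.$$

Suppose that $3$ is not flat. Apply the commutator identity to $x_3$ and restrict to $x_3=\gamma_{31}$. There $D_1x_3=0$ and $D_2x_3\ne0$. Dividing by $D_2x_3$ gives
$$\frac{\gamma_{31}-x_1}{x-x_1}\left[\frac{x_2-\gamma_{21}}{(x_2-\gamma_{31})(x-\gamma_{21})}-\frac1{x-\gamma_{31}}\right]+\frac1{x-\gamma_{12}}-\frac1{x-\gamma_{32}}=0.$$
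The dependence on $x_2$ forces $\gamma_{31}=\gamma_{21}$. The remaining terms then force $\gamma_{32}=\gamma_{12}$.

The same argument applies to every index that is not flat, and there are at least two such indices. Therefore $\gamma_{ij}=\gamma_j$ depends only on $j$, and the $\gamma_j$ are not all equal. So (11) is (1).

By the computation in Section 2, the cross-ratio $\chi$ on the right of (3) lies in the fields of all three faces through $x_{123}$. Their intersection is $\mathbb C(x_{123})$. Since $\mathbb K=\mathbb C(x,x_1,x_2,\chi)$, the function $\chi$ has degree one in $x_{123}$. A Möbius change of $x_{123}$ now gives (3), and hence (2). ∎

## 6. Proof of Theorem 1

Suppose that a consistent system without the tetrahedron property is of none of the three types.

A *splitting* is a pair $(F,d)$ such that the face $F$ splits along the direction $d$. Let $d'$ be the other direction of $F$. The splitting is vertical when $d$ is the vertical direction, and horizontal when $d'$ is. Lemma 7 gives:

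> **(H)** For each choice of vertical direction, there is at most one horizontal splitting.

In particular, there are at most three splittings. Lemma 10 and (H) give:

> **(V)** If the four bottom edges are invariant, some side face splits vertically.

Indeed, otherwise all four side faces would split horizontally.

By Lemma 12, no vertex has three outgoing arrows. Three cases remain.

**Case 1: there are no arrows.** By (V), there is a splitting along each direction. So there are exactly three splittings, one along each direction. Given a splitting $(F,d)$, take $d$ vertical. The other three side faces do not split vertically, so by Lemma 10, $F$ also splits along its other direction. Thus splittings come in pairs, and their number cannot be three.

**Case 2: some vertex has exactly two outgoing arrows.** Say $p_1\to q_1$ and $p_1\to p_2$, but not $p_1\to p_4$. By Lemma 11(b), $S_4$ splits along $p_1q_1$ and $A$ splits along $p_1p_2$. Both splittings are horizontal when $p_1p_4$ is taken as vertical. This contradicts (H).

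**Case 3: there is an arrow, and at most one leaves each vertex.** By Lemma 11(b), both faces through any non-invariant edge split along it. Say $p_1\to q_1$, so that $S_1$ and $S_4$ split vertically.

Apply (H) with $p_1p_2$ vertical, and then with $p_1p_4$ vertical. It shows that $A$ and $B$ do not split at all, and that $S_2$ and $S_3$ do not split along the direction of $p_1q_1$. Hence every edge other than $p_1q_1$ is invariant.

Now apply (V) with $S_2$ as the bottom face. Some face splits along the direction of $p_1p_2$, and it must be $S_1$ or $S_3$. Likewise, with $S_3$ as the bottom face, $S_2$ or $S_4$ splits along the direction of $p_1p_4$. These are two horizontal splittings in the original frame, contradicting (H).

This completes the proof of Theorem 1. ∎

## 7. The potentials

**Proposition 13.** *Let a system be of type II, and not of type I in any frame. For either of its potentials, after Möbius changes of the four variables and of the $t_i$, each pencil has the form*
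$$p_{i+1}=p_i+t_i\qquad\text{or}\qquad p_{i+1}-c_i=t_i(p_i-c_i),\quad c_i\in\mathbb C.$$
*Either all four pencils coincide as sets of transformations, or no two adjacent ones do.*

*Proof.* Choose a generic point of the surface with function field $E$. Choose coordinates in which every $L_i$ is the identity at this point. This is possible because their product is the identity. After Möbius changes of the parameters, $L_i=1+t_iN_i$ with $N_i\neq0$ traceless.

Differentiating the product at the chosen point gives $\sum N_i\,dt_i=0$. Adjacent $dt_i$ are independent. Hence any two adjacent $N_i$ span the space $\mathfrak n$ spanned by all four.

If $\dim\mathfrak n=1$, the pencils coincide, and are conjugate to the pencil of translations or to that of dilations.

Let $\dim\mathfrak n=2$, so that adjacent pencils differ. Suppose that $\mathfrak n$ has no common eigenvector. The span of $1,N_1,N_2,N_2N_1$ is an algebra, so by Burnside's theorem it contains all $2\times2$ matrices. Therefore
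$$(1+t_2N_2)(1+t_1N_1)\ \propto\ (1-t_3N_3)(1-t_4N_4)$$
sweeps out a smooth quadric in $\mathbb P^3$. Its two rulings are given by $t_1,t_2$, and also by $t_3,t_4$. Since $t_2$ and $t_3$ are independent, $t_3$ is a Möbius function of $t_1$.

The four edges parallel to $p_1p_2$ then carry pencils with a common parameter. So the system is of type I, a contradiction.

Thus $\mathfrak n$ has a common eigenvector. Sending the corresponding point to $\infty$ gives the stated forms. ∎

In the second alternative, the dilation factors multiply to one. So the equation of the face is
$$\prod_i\frac{p_{i+1}-c_i}{p_i-c_i}=1,\tag{12}$$
where the product runs over the dilations.

**Proof of Corollary 3.** We show that every face in types I, II and III has infinitely many symmetries.

If a face splits, we can normalize $\varphi(v,w)$ to $w-v$ or $w/v$, and the claim follows. In type I, the bottom face has the symmetries $M(t_0)^{-1}M(t)$, and the top face is equivalent to it. For type II systems not of type I, use Proposition 13. The bottom and top equations are invariant under common translations or dilations, or have the form (12), which splits.

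In type III, equation (1) is equivalent to
$$x_{ij}(x_i-x)=x_i(x_j-x)\qquad\text{or}\qquad x_{ij}(x_i-x)=x_j-x.$$
Equation (2) is equivalent to
$$X(x_{ji}-\beta)-\beta'=\chi_i(x_{ki}-\beta'-\beta X)\qquad\text{or}\qquad x_{ji}-X=\chi_i(x_{ki}-X),$$
according as $\gamma_j\neq\gamma_k$ or $\gamma_j=\gamma_k$. Here $X$ is a Möbius function of $x_i$, and $\beta,\beta'$ are constants. Each of these four equations has a scaling symmetry. In the third, $X$ and $x_{ki}-\beta'$ have weight $1$, while $\chi_i$ and $x_{ji}-\beta$ have weight $-1$. ∎

## 8. Proof of Theorem 2

Every property used below is a constructible condition on the coefficients. It therefore holds for generic parameters or fails for generic parameters. If it holds generically, so do the properties obtained by permuting the three directions.

**Step 1: $Q$ splits along both directions.** By the symmetry of $Q$, the alternative is that no face splits. By Theorem 1, the system is then of type III.

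A *base point* of a face $F$ on an edge $vw$ is a point of $\mathbb P^1\times\mathbb P^1$ at which $F$ vanishes identically in its other two variables. Two base points on one edge would force $F$ to split. Call an edge *pinned* if its two faces have a common base point on it.

In (1)–(2), the edge from $x_i$ to $x_{ij}$ is pinned at $(\gamma_j,0)$. The edge from $x$ to $x_i$ is not pinned, since its faces have the base points $(\gamma_j,\gamma_j)$ and $(\gamma_k,\gamma_k)$. These differ, because the $\gamma_i$ are distinct when no face splits.

So our cube contains a closed hexagon of pinned edges, with two opposite edges in each direction. It also has an unpinned edge in each direction.

Return to the labelling of Theorem 2. Let $P$ and $P'$ be the base points of $Q$ on the edges $xx_1$ and $x_2x_{12}$. If the hexagon contains $x_2x_{12}$, then $P'(\alpha_1,\alpha_2)=P(\alpha_1,\alpha_3)$. Hence $P=P'$ depends only on $\alpha_1$, and all four edges in direction 1 are pinned, a contradiction.

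So the hexagon contains $xx_1$. In the same way it contains $xx_2$ and $xx_3$, which is impossible.

**Step 2: faces that split along both directions.** On such a face,
$$w=L(s)v,\quad w'=L'(s)v',\quad v'=M(t)v,\quad w'=M'(t)w,$$
where $s,t,v$ are independent. So $L'(s)M(t)=M'(t)L(s)$.

Normalize all four pencils to the identity at a generic $(s_0,t_0)$. Then $L'=L$ and $M'=M$, and these two pencils commute. Their traceless generators therefore commute, and so are proportional. Hence the face is equivalent to
$$w-v=w'-v'\quad\text{(additive)}\qquad\text{or}\qquad w/v=w'/v'\quad\text{(multiplicative)}.$$
By genericity, all six faces are of the same kind.

Define the *special set* of the face at a vertex to be $\{\infty\}$, respectively $\{0,\infty\}$, in these coordinates. It consists of the coordinates of the base points on either edge at that vertex, so it is intrinsic. Call a face *tame* if, at each of its vertices, the other two faces have the same special set.

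We claim that all faces are tame, or none is. If the system is of type I, it is so in all three directions. The two faces through each edge then carry the same pencil on it, so all faces are tame.

Otherwise the system is of type II in every frame, by the last two paragraphs of the proof of Lemma 7. Proposition 13 then shows that a face is tame as soon as the defining equality holds at one of its vertices. If one face through $x$ is tame, all three are, by permutation symmetry. All special sets then agree at each $x_i$, so the remaining faces are tame too. The same argument applies starting from $x_{123}$. This proves the claim.

**Step 3: all faces are tame.** The three special sets agree at every vertex. Let $Z_0,Z_1,Z_2,Z_{12}$ be the special sets of $Q$ at its four vertices. At $x$,
$$Z_0(\alpha_1,\alpha_2)=Z_0(\alpha_1,\alpha_3)=Z_0(\alpha_2,\alpha_3).$$
So $Z_0$ is a constant set $Z$. Comparing faces at $x_1$ and $x_2$ gives $Z_1=Z_2=Z$. Comparing them at $x_{12}$ gives $Z_{12}=Z$.

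Send $Z$ to $\{\infty\}$ or $\{0,\infty\}$. The normal coordinates of Step 2 are then affine functions of the variables, or constant multiples of their powers $\pm1$. This gives cases 1 and 2.

**Step 4: no face is tame.** By Proposition 13, the faces are multiplicative, and each has the form (12) with four dilations and $c_{i-1}\neq c_i$. The three special sets at $p_i$ are
$$\{c_{i-1},c_i\},\qquad\{\infty,c_{i-1}\},\qquad\{\infty,c_i\}.$$
Thus, at each vertex $v$, the edge in direction $j$ determines a point $\pi(v,j)$, the common special value of its two faces. The three points at $v$ are distinct.

By (12), the equation of a face is
$$\prod\frac{w-\pi(w,j)}{v-\pi(v,j)}=\text{const},\tag{13}$$
where the product runs over its edges $(v,w)$ in cyclic order and $j$ is the direction of the edge. Since (12) holds when all $p_i=\infty$, equation (13) holds when each variable equals the point of its third edge.

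The point $\pi(v,1)$ lies in a finite set depending only on $\alpha_1,\alpha_2$, and in one depending only on $\alpha_1,\alpha_3$. So it depends only on $\alpha_1$. By permutation symmetry,
$$\pi(x,j)=e(\alpha_j),\qquad\pi(x_{123},j)=o(\alpha_j)$$
for meromorphic functions $e$ and $o$. They are nonconstant, because the three points at a vertex are distinct.

Opposite faces carry the same equation, and hence the same special sets. A nonconstant function of one parameter cannot equal a function of another. It follows that every edge in direction $j$ carries $e(\alpha_j)$ at its initial end and $o(\alpha_j)$ at its final end.

For the face $(x,x_1,x_{12},x_2)$, the left side of (13) is therefore the left side of (4). The equation holds when all four variables equal $e(\alpha_3)$, so the constant is $1$. This is case 3. ∎
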